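\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cheq}{\mathsf{Cheq}}
\newcommand{\Med}{\mathsf{Med}}
\newcommand{\Linf}{\mathsf{L}_{\infty}}
\newcommand{\up}{{\uparrow}}

\title{A Short Proof of the Non-finite Axiomatizability of $\Cheq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xiao's theorem that $\Cheq$ is not finitely
axiomatizable, and indeed has no axiomatization with a bounded number of
variables. Its one combinatorial step is the observation that $m$ edges of a
cube point in at most $m$ directions. The proof also applies to the modal
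logic of chequered subsets.
\end{abstract}

\section{Introduction}

The \emph{modal logic of chequered subsets} $\Linf$ goes back to a 2003 paper
of van Benthem, Bezhanishvili and Gehrke \cite{vBBG03}, and so does the
question of its finite axiomatizability. Litak \cite{Lit04} studied the
corresponding intermediate logic $\Cheq$ and placed it below Medvedev's logic
$\Med$. For $\Med$, finite axiomatizability had been refuted in 1979 by
Maksimova, Skvortsov and Shehtman \cite{MSS79}. In 2006, Fontaine
\cite{Fon06} showed that $\Med$ is not finitely axiomatizable over $\Cheq$,
and that four variables do not suffice to axiomatize $\Cheq$.

The question was settled in 2026 by Xiao \cite{Xiao26a}: no finite number of
variables suffices. That paper contains two routes to non-finite
axiomatizability. The direct one combines a parity colouring of the faces of
a cube with a bound on branching degrees from Fontaine's thesis. The other
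passes through a separate theorem, a reduction of $\Med$ to $\Cheq$, and then
invokes the undecidability of $\Med$ \cite{AK26,Paw26}.

We prove the non-finite axiomatizability theorem without the colouring, the
branching bound, or any undecidability result. Our frames $\mathbf H_{m,N}$
consist of the Boolean algebra on $m$ atoms, one more maximal point, and $N$
interchangeable points above the root. Collapsing one upset of the $m$-cube
to a point produces $\mathbf H_{m,m}$. A comparison of $m$ edges with $m+1$
facets shows that no cube maps onto $\mathbf H_{m,m+1}$. For $m=2^s$, a
formula with $s$ variables that is valid on the first frame is valid on the
second, and the theorem follows.

\subsection{Outline of the paper}

Section~\ref{sec:def} fixes notation and states the standard facts that we
use. Section~\ref{sec:geo} describes the frames of $\Cheq$ as cubes and
relates our construction to earlier ones. The proof occupies
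Section~\ref{sec:main}: the main result is Theorem~\ref{thm:main}, and its
modal version is Corollary~\ref{cor:modal}.

\section{Definitions}\label{sec:def}

\subsection{Posets as Kripke frames}

A \emph{frame} is a finite poset, and $[m]=\{1,\dots,m\}$. We put
$x\up=\{y:x\le y\}$. A \emph{generated subframe} is an upward closed subset,
and a \emph{root} is a least element. Intuitionistic valuations assign upward
closed sets to variables; modal valuations assign arbitrary sets. The
formulas valid on a frame form an intermediate logic in the first case and a
normal modal logic in the second. A frame that validates all formulas of a
logic $\mathsf L$ is an \emph{$\mathsf L$-frame}.

\subsection{Morphisms}

A map $f$ between frames is a \emph{p-morphism} if
\[
f(x\up)=f(x)\up\qquad\text{for every }x.
\]
In particular, $f$ preserves the order and sends maximal points to maximal
points. If $f$ is onto, its codomain is a \emph{p-morphic image} of its
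domain. The next two theorems are textbook results; see \cite{CZ97}, and also
\cite[\S\,2]{Fon06}.

\begin{theorem}[Folklore]\label{thm:pmor}
Let $f:\mathbf F\to\mathbf G$ be a p-morphism and $\varphi$ an intuitionistic
or modal formula. Suppose that valuations on $\mathbf F$ and $\mathbf G$ give
each variable of $\varphi$ the same truth value at $x$ and at $f(x)$, for all
$x$. Then $\varphi$ has the same truth value at $x$ and at $f(x)$, for all
$x$. Consequently, validity passes to p-morphic images.
\end{theorem}

\begin{theorem}[Jankov--de Jongh]\label{thm:jankov}
Each rooted frame $\mathbf F$ has an intuitionistic formula $\chi(\mathbf F)$
that is refuted on a frame $\mathbf G$ exactly when some generated subframe
of $\mathbf G$ has $\mathbf F$ as a p-morphic image. In particular,
$\mathbf F\nvDash\chi(\mathbf F)$.
\end{theorem}

\subsection{The logic $\Cheq$ and its modal companions}

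Order the set $\{*,0,1\}$ by $*<0$ and $*<1$, and let $\mathbf V_n$ be
$\{*,0,1\}^n$ with the coordinatewise order. The logic $\Cheq$ consists of
the intuitionistic formulas valid on every $\mathbf V_n$, and $\Linf$
consists of the modal formulas valid on every $\mathbf V_n$
\cite{vBBG03,Lit04}.

Let $\mathrm T$ be the G\"odel translation. A frame validates $\varphi$ if
and only if it validates $\mathrm T(\varphi)$ \cite{CZ97}. Hence $\Linf$
contains $\mathsf{S4.FPFA}:=\mathsf{S4}+\mathrm T(\Cheq)$. These two logics
are the greatest and the least modal companion of $\Cheq$.

\section{Geometric perspective}\label{sec:geo}

\subsection{Faces of the cube}

A word $x\in\mathbf V_n$ names the face of the cube $[0,1]^n$ on which
coordinate $i$ is \emph{free} if $x_i=*$, and is \emph{fixed} at $x_i$
otherwise. Then $x\le y$ says that the face $x$ contains the face $y$. The
root is the whole cube, the maximal points are the vertices, and $x\up$ is a
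copy of $\mathbf V_d$, where $d$ is the number of free coordinates of $x$.

An \emph{edge} has exactly one free coordinate, called its \emph{direction}.
A \emph{facet} has exactly one fixed coordinate, and the two facets that fix
the same coordinate are \emph{opposite}. Every proper face lies in a facet,
and every vertex lies in exactly one of two opposite facets. Any two vertices
of a face are joined by a path of edges of that face.

\subsection{Earlier structures}

The strategy of finding two frames that few variables cannot separate, only
one of which validates the logic, is that of \cite{MSS79,Fon06}. We use it in
the form given by Xiao \cite{Xiao26a}, where the two frames differ in the
number of interchangeable points above the root. The proof of
Theorem~\ref{thm:main} from our two lemmas is his pigeonhole argument.

What changes is the rest of the frame, and with it the proofs of both lemmas.
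Above Xiao's interchangeable points there is a tall ladder with four points
on each inner level. Its shape is chosen to meet the hypotheses of Fontaine's
branching bound, and the parity colouring is needed to map a cube onto it.
Above our interchangeable points there is a single point. Their number is
limited instead by a Boolean algebra lying beside them.

Some ingredients have appeared before. Without the points $z_j$, the frame
defined below is a spiked Boolean algebra of Inamdar \cite{Ina13} with its
spikes identified. The Boolean algebra of faces through one vertex is used in
\cite{Xiao26a}, both to map cubes onto spiked Boolean algebras and to reduce
$\Med$ to $\Cheq$; that reduction also passes to a smallest face with a given
property. Lifting immediate successors along a p-morphism is a usual step in
branching bounds, as in \cite{Xiao26b}. Connectedness of the graph of a face
is used for $\Cheq$ in \cite{JX26}.

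\section{$\Cheq$ is not finitely axiomatizable}\label{sec:main}

\begin{definition}\label{def:H}
Let $m\ge2$ and $N\ge1$. The points of $\mathbf H_{m,N}$ are the subsets of
$[m]$ together with new points $c,z_1,\dots,z_N$. The root is $[m]$, and the
rest of the order is given by
\[
\begin{gathered}
S\up=\mathcal P(S)\cup\{c\}\quad\text{for }\varnothing\ne S\subsetneq[m],\\
z_j\up=\{z_j,c\},\qquad \varnothing\up=\{\varnothing\},\qquad c\up=\{c\}.
\end{gathered}
\]
\end{definition}

Thus the maximal points are $\varnothing$ and $c$, and the root is the only
point strictly below $z_j$. The root is also the only point below all of
$\{1\},\dots,\{m\}$. See Figure~\ref{fig:H}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,
  dot/.style={circle,fill=black,minimum size=4pt,inner sep=0pt},
  every label/.style={font=\small}]
\node[dot,label=below:{$[3]$}] (r) at (0,0) {};
\node[dot,label=left:{$\{1,2\}$}] (s12) at (-4.5,1.6) {};
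\node[dot] (s13) at (-3,1.6) {};
\node[dot] (s23) at (-1.5,1.6) {};
\node[dot,label=left:{$\{1\}$}] (s1) at (-4.5,3.2) {};
\node[dot] (s2) at (-3,3.2) {};
\node[dot] (s3) at (-1.5,3.2) {};
\node[dot,label=above:{$\varnothing$}] (e) at (-3,4.8) {};
\node[dot,label=above:{$c$}] (c) at (2,4.8) {};
\foreach \j in {1,2,3,4}{
  \node[dot,fill=red,label=right:{$z_{\j}$}] (z\j) at (\j,2.4) {};
  \draw (r)--(z\j) (z\j)--(c);
}
\draw (r)--(s12) (r)--(s13) (r)--(s23);
\draw (s12)--(s1) (s12)--(s2) (s13)--(s1) (s13)--(s3) (s23)--(s2) (s23)--(s3);
\draw (s1)--(e) (s2)--(e) (s3)--(e);
\draw (s1)--(c) (s2)--(c) (s3)--(c);
\end{tikzpicture}
\caption{The frame $\mathbf H_{3,4}$.}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:yes}
$\mathbf H_{m,m}$ is a p-morphic image of $\mathbf V_m$, and hence a
$\Cheq$-frame.
\end{lemma}

\begin{proof}
We keep the facets and the faces through the origin, and collapse all other
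faces to $c$. Explicitly, put
\[
g(x)=\begin{cases}
\{i:x_i=*\}, & \text{if $1$ does not occur in $x$},\\
z_j, & \text{if $x_j=1$ and all other letters of $x$ are $*$},\\
c, & \text{otherwise}.
\end{cases}
\]
As $m\ge2$, the map $g$ is onto. We check that $g(x\up)=g(x)\up$. For the
root, this is surjectivity.

Suppose that $x$ contains a $1$. Every word strictly above $x$ is sent to
$c$, and such words exist if $g(x)=z_j$. So $g(x\up)=\{g(x),c\}=g(x)\up$.

Suppose that $x$ contains a $0$ but no $1$, and let $S=g(x)$. The words above
$x$ without a $1$ are sent onto $\mathcal P(S)$. Words above $x$ with a $1$
exist exactly when $S\ne\varnothing$, and they are sent to $c$. So
$g(x\up)=S\up$.
\end{proof}

\begin{lemma}\label{lem:no}
$\mathbf H_{m,m+1}$ is not a p-morphic image of a generated subframe of any
$\mathbf V_n$.
\end{lemma}

\begin{proof}
Suppose that $f$ is such a p-morphism. Restrict $f$ to a face of least
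dimension that is sent to the root, and regard this face as the whole cube.
Then $f$ is still onto, and
\begin{equation}\label{eq:min}
\text{no proper face is sent to the root.}
\end{equation}
Every vertex is sent to $\varnothing$ or to $c$. Call it \emph{white} in the
first case and \emph{black} in the second.

\emph{For each $i\in[m]$ there is an edge $e_i$ with a white endpoint and
$f(e_i)=\{i\}$.} Take a face $x$ with $f(x)=\{i\}$, so that
$f(x\up)=\{\{i\},\varnothing,c\}$. Some subface of $x$ is sent to
$\varnothing$ and another to $c$. Their vertices are white and black,
respectively. So some edge $e_i$ of $x$ joins a white vertex to a black one.
Its image belongs to $\{\{i\},\varnothing,c\}$ and lies below both
$\varnothing$ and $c$, so it is $\{i\}$.

\emph{There are $m+1$ facets without white vertices, fixing $m+1$ different
coordinates.} For $j\in[m+1]$, take a face sent to $z_j$. It is proper, so it
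lies in a facet $h_j$. Then $f(h_j)\le z_j$, and \eqref{eq:min} gives
$f(h_j)=z_j$. Thus the $h_j$ are distinct. They contain no white vertex,
because $z_j\nleq\varnothing$. Since white vertices exist, no two of the
$h_j$ are opposite, so they fix different coordinates.

The edges $e_1,\dots,e_m$ have at most $m$ directions. Hence some $h_j$ fixes
a coordinate $t$ that is the direction of none of them. Let $h$ be the facet
opposite to $h_j$. It contains every white vertex, and so an endpoint of each
$e_i$. Since $e_i$ is constant in coordinate $t$, the whole of $e_i$ lies in
$h$. Therefore $f(h)\le\{i\}$ for all $i\in[m]$. So $f(h)$ is the root,
contrary to \eqref{eq:min}.
\end{proof}

\begin{corollary}\label{cor:no}
$\chi(\mathbf H_{m,m+1})\in\Cheq$, and so $\mathbf H_{m,m+1}$ is not a
$\Cheq$-frame.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:no} and Theorem~\ref{thm:jankov}, this formula is valid on
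every $\mathbf V_n$ and is refuted on $\mathbf H_{m,m+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
For no $s\ge1$ can $\Cheq$ be axiomatized by formulas with at most $s$
variables each. In particular, $\Cheq$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
Put $m=2^s$. We show that every $\varphi\in\Cheq$ with at most $s$ variables
is valid on $\mathbf H_{m,m+1}$. If such formulas axiomatized $\Cheq$, then
$\mathbf H_{m,m+1}$ would be a $\Cheq$-frame, against Corollary~\ref{cor:no}.

Fix a valuation on $\mathbf H_{m,m+1}$. Two of the $2^s+1$ points $z_j$ agree
on all variables of $\varphi$, and by symmetry we may take them to be $z_m$
and $z_{m+1}$. Let $\pi:\mathbf H_{m,m+1}\to\mathbf H_{m,m}$ send $z_{m+1}$
to $z_m$ and fix all other points. By Definition~\ref{def:H}, $\pi$ is a
p-morphism. If $\mathbf H_{m,m}$ carries the restricted valuation, then $x$
and $\pi(x)$ always agree on the variables of $\varphi$. By
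Lemma~\ref{lem:yes}, $\varphi$ is true at every $\pi(x)$. By
Theorem~\ref{thm:pmor}, it is true at every $x$.
\end{proof}

\begin{corollary}\label{cor:modal}
No normal modal logic $\mathsf M$ with
$\mathrm T(\Cheq)\subseteq\mathsf M\subseteq\Linf$ can be axiomatized with a
bounded number of variables. In particular, neither $\Linf$ nor
$\mathsf{S4.FPFA}$ is finitely axiomatizable.
\end{corollary}

\begin{proof}
Let $s\ge1$ and $m=2^s$. By Lemma~\ref{lem:yes}, $\mathbf H_{m,m}$ validates
$\Linf$, and so it validates $\mathsf M$. The second paragraph of the
preceding proof applies unchanged to modal formulas and valuations. Hence
$\mathbf H_{m,m+1}$ validates all members of $\mathsf M$ with at most $s$
variables. But it refutes $\mathrm T(\chi(\mathbf H_{m,m+1}))$, which belongs
to $\mathsf M$ by Corollary~\ref{cor:no}.
\end{proof}

\end{document}
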